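\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\va}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{A Sharp Threshold for the Concentration of Normalized Solutions of Magnetic Gross-Pitaevskii Equations}
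\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the densities of normalized solutions of the magnetic focusing Gross-Pitaevskii equation in a general trap, as the chemical potential $\mu$ tends to $-\infty$. In $\R^3$, with bounded coupling $a>0$, their behavior is governed by $a\log|\mu|$. If this quantity tends to zero, then every limit density is carried by the critical points of the trap. If it stays bounded, then the remaining part of the support has finite length. If it tends to infinity, as it does for every fixed $a>0$, then a probability measure with finite moments is a limit density exactly when the trap exerts on it no net force and no net torque about the axis of rotation (about any axis, if there is no rotation). For harmonic and anharmonic traps, the densities of the solutions with one fixed coupling are therefore weakly dense among all probability measures on $\R^3$. In $\R^2$, bounded coupling always forces concentration at critical points.
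\end{abstract}

\tableofcontents

\section{Introduction}
We consider the magnetic focusing Gross-Pitaevskii (GP) equation in $\R^N$, $N=2,3$:
\begin{equation}\label{GP}
\left\{\begin{aligned}
&-(\nabla-ix^\Om)^2w+U(x)w-a|w|^2w=\mu w\quad\hbox{in }\ \R^N,\ \ a>0,\ \ \mu\in\R,\\
&\int_{\R^N}|w|^2dx=1,\qquad \int_{\R^N}\big(|(\nabla-ix^\Om)w|^2+U|w|^2\big)dx<\infty .
\end{aligned}\right.
\end{equation}
Here $0\le\Om<\infty$ is fixed, and $x^\Om$ denotes $\frac\Om2(-x_2,x_1)$ if $N=2$ and $\frac\Om2(-x_2,x_1,0)$ if $N=3$. Solutions of \eqref{GP} are the stationary states of an attractive Bose-Einstein condensate in the trap $V=U+|x^\Om|^2$ rotating at speed $\Om$. We assume throughout that
\begin{equation}\label{U}
0\le U\in C^2(\R^N),\quad \lim_{|x|\to\infty}U(x)=\infty,\quad |\nabla^2U|\ \hbox{ has at most polynomial growth}.
\end{equation}
Up to an additive constant, this covers the harmonic traps below their critical speed, and the anharmonic traps $V=|x|^4+\sum_j\kappa_jx_j^2$ at every speed. A basic question about \eqref{GP} is where the density $|w|^2$ can go as $\mu\to-\infty$.

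When $\Om=0$, planar ground states concentrate at a minimum point of the trap \cite{GS}. Solutions with finitely many spikes at critical points were constructed in \cite{PPVV,LPWY}, and for $N=3$ they exist only as $a\searrow0$. Planar solutions concentrating on closed curves, in the spirit of \cite{AMN}, were obtained in \cite{GTZ,DWY}, and they require $a\to\infty$.

When $\Om>0$, the concentration of planar ground states was analyzed in \cite{LNR,GLY}. Our starting point is the work \cite{GLLP} of Guo, Li, Luo and Peng on $U=(|x|^2-1)^2$ with $N=2,3$. They study the existence, uniqueness and axial symmetry of solutions with a single spike, and they observe that such a spike must approach a critical point of $U$. The same localization principle is classical for semiclassical spikes, see \cite{Wang,SS}.

All these results concern ground states, or solutions whose profile or energy is restricted in advance. In this paper we allow all solutions of \eqref{GP}. For $N=3$ we find the scale of $\mu$ up to which the localization principle holds, and we determine all limit densities beyond that scale.

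We need some facts about the positive radial solution $Q\in H^1(\R^3)$ of $-\Delta Q+Q=Q^3$. By \cite{Kwong,Wein}, the real-linear operator $L\phi=-\Delta\phi+\phi-2Q^2\phi-Q^2\bar\phi$ on $L^2(\R^3,\mathbb C)$ satisfies
\begin{equation}\label{nond}
\ker L=\operatorname{span}_\R\{Y_1,Y_2,Y_3,Y_4\},\qquad (Y_1,Y_2,Y_3,Y_4):=(\partial_1Q,\partial_2Q,\partial_3Q,iQ).
\end{equation}
The equation $(rQ)''=rQ-rQ^3$ gives a constant $c_*>0$ such that
\begin{equation}\label{asy}
Q(r)=c_*r^{-1}e^{-r}+O(e^{-2r})\quad\hbox{as }\ r\to\infty,
\end{equation}
and this expansion can be differentiated. We write $a^*:=\int_{\R^3}Q^2dx$.

\subsection{Main results}

\begin{defn}
Let $\PP$ be the metrizable space of probability measures on $\R^N$ with all moments finite, where $\nu_n\to\nu$ means weak convergence together with convergence of all moments. Equivalently, $\int f\,d\nu_n\to\int f\,d\nu$ for every continuous $f$ of polynomial growth.
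\end{defn}

\begin{defn}
Let $N=3$. A measure $\nu\in\PP$ is called \emph{balanced} if
\[
\int\nabla U\,d\nu=0\qquad\hbox{and}\qquad
\begin{cases}\ \int(x_1\partial_2U-x_2\partial_1U)\,d\nu=0,&\hbox{if }\ \Om>0;\\[1mm]
\ \int x\times\nabla U\,d\nu=0,&\hbox{if }\ \Om=0.\end{cases}
\]
\end{defn}

These four (respectively six) scalar conditions come from the continuous symmetries of the magnetic field. Our first result says that for sufficiently negative $\mu$ there are no other constraints.

\begin{thm}\label{thm1}
Let $N=3$ and $0\le\Om<\infty$, and assume \eqref{U}. Suppose that $a_n>0$ is bounded, $\mu_n\to-\infty$, and
\begin{equation}\label{thr}
a_n\log|\mu_n|\to\infty .
\end{equation}
Then for every balanced $\nu\in\PP$ and all large $n$, there is a solution $w_n$ of \eqref{GP} with $a=a_n$ and $\mu=(1+o(1))\mu_n$, such that $|w_n|^2dx\to\nu$ in $\PP$.
\end{thm}

No symmetry or non-degeneracy of $U$ is required, and $a_n$ may be any fixed positive number. The next theorem shows that the balance condition and \eqref{thr} are both needed. We denote by $\mathcal H^1$ the one-dimensional Hausdorff measure.

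\begin{thm}\label{thm2}
Let $N=2$ or $3$ and $0\le\Om<\infty$, and assume \eqref{U}. Let $w_n$ be any solutions of \eqref{GP} with $a=a_n>0$ and $\mu=\mu_n\to-\infty$, such that $|w_n|^2dx\to\nu$ in $\PP$. Set
\[
L_*:=\liminf_{n\to\infty}\ a_n|\mu_n|^{\frac{N-3}2}\log|\mu_n| .
\]
\begin{enumerate}
\item If $N=3$, then $\nu$ is balanced.
\item We have $\mathcal H^1\big(\supp\nu\cap\{\nabla U\ne0\}\big)\le C_0L_*$, where $C_0$ is an absolute constant.
\item If $L_*=0$, then $\supp\nu\subset\{\nabla U=0\}$.
\end{enumerate}
\end{thm}

For a fixed coupling, the two theorems give the following classification.

\begin{cor}\label{cor}
Fix $a>0$ and $0\le\Om<\infty$, assume \eqref{U}, and consider solutions of \eqref{GP} with $\mu\to-\infty$.
\begin{enumerate}
\item If $N=2$, every limit of their densities in $\PP$ is supported in $\{\nabla U=0\}$.
\item If $N=3$, the limits of their densities in $\PP$ are exactly the balanced measures.
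\item If $N=3$ and $U=\kappa_0|x|^4+\sum_j\kappa_jx_j^2+\mathrm{const}$, then every Borel probability measure on $\R^3$ is a weak limit of their densities. In particular, this holds for $\delta_P$ at every point $P\in\R^3$, critical or not.
\end{enumerate}
\end{cor}

\begin{rem}
For large $E$, the normalized measure $(E-U)_+^2dx$ is balanced, and its support contains a ball where $\nabla U\ne0$. By Theorem \ref{thm2}, the conclusion of Theorem \ref{thm1} therefore holds if and only if \eqref{thr} does. When $L_*<\infty$ we give only the necessary conditions above, and we do not determine the exact set of limits.
\end{rem}

\begin{rem}
Let $N=3$ and $U=(|x|^2-1)^2$. Then $\nu$ is balanced if and only if $\int(|x|^2-1)x\,d\nu=0$. The solutions of \cite{GLLP} have $|\mu|\sim(a^*/a)^2$, while Theorem \ref{thm2} extends the localization principle to arbitrary solutions with $|\mu|=e^{o(1/a)}$. For $\nu=\delta_{(0,0,1)}$, Theorem \ref{thm1} gives solutions concentrating at the same point as in \cite{GLLP}, but for every $a>0$. They consist of many separated, non-collinear spikes, so they have no axis of symmetry. They are not covered by the single-spike definition used in \cite{GLLP}.
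\end{rem}

The idea of arranging spikes along a network, with equal signs under tension and alternating signs under compression, is due to Musso, Pacard and Wei \cite{MPW} and Ao, Musso, Pacard and Wei \cite{AMPW}, following Kapouleas \cite{Kap} and Malchiodi \cite{Mal}. The works \cite{MPW,AMPW} treat real solutions of the autonomous equation on planar networks, without a mass constraint. Our frame below is a variant of the configuration of \cite{MPW}, whose non-degeneracy was studied in \cite{AMW}. Integration of the stress tensor over Voronoi faces is also used in the recent preprint \cite{BL}.

\medskip
\noindent\emph{Strategy of the proof of Theorem \ref{thm1}.} Put $\va=|\mu|^{-1/2}$. A solution made of spikes contains about $a/(a^*\va)$ of them. At mutual distances of order $\va\log(1/\va)$, they form a network of total length of order $a\log|\mu|$. This explains \eqref{thr}.

First, we perform a Lyapunov-Schmidt reduction which is uniform in the number of spikes. Errors estimated spike by spike would add up to more than the tension of a chain. We therefore write the reduced equations as exact conservation laws, so that errors arise only where a chain is cut.

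Second, we build a network with three levels of tension. A planar frame holds weaker legs, which reach any point off its plane, and these hold a growing number of short and still weaker rungs. The rungs carry almost all of the mass. The separation of levels makes the linearized equations triangular.

Third, we send a current around the frame. The magnetic torque on this loop cancels the horizontal torque of the trap, which is why only four conditions remain when $\Om>0$.

Finally, one application of Brouwer's theorem determines the spikes, their phases, the position of the whole network and $\mu$.

\medskip
Section 2 contains the reduction. In Section 3 we construct the network and prove Theorem \ref{thm1}. Theorem \ref{thm2} and Corollary \ref{cor} are proved in Section 4. Two finite-dimensional lemmas are postponed to the Appendix.

\section{Reduction for Configurations of Many Spikes}
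This section reduces \eqref{GP} to the balance of forces and currents between neighboring spikes.

\subsection{Conservation laws and the projected equation}
For $\va>0$, set $D:=\nabla-i\va^2x^\Om$ and
\[
S(u):=-D^2u+\big(1+\va^2U(\va x)\big)u-|u|^2u .
\]
Then $w$ solves \eqref{GP} with $\mu=-\va^{-2}$ if and only if $u(x)=\sqrt a\,\va\,w(\va x)$ satisfies
\begin{equation}\label{scaled}
S(u)=0,\qquad \int|u|^2dx=a\va^{2-N}.
\end{equation}
By elliptic regularity, Kato's inequality and the comparison principle, such solutions are of class $C^2$, and $u$ and $Du$ decay exponentially. Define the current and the symmetric stress tensor by
\[
J:=\im(\bar uDu),\qquad
\T:=\Big(\frac{|Du|^2}2+\frac{1+\va^2U(\va x)}2|u|^2-\frac{|u|^4}4\Big)I-\re\big(\overline{Du}\otimes Du\big).
\]
Let $b:=\Om e_3$, where $\R^2$ is identified with $\R^2\times\{0\}$ if $N=2$. Using $[D_1,D_2]=-i\va^2\Om$, one finds for every $u\in C^2$ that
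\begin{equation}\label{cons}
\dv J=-\im\big(\bar uS(u)\big),\qquad
\dv\T=\re\big(\overline{Du}\,S(u)\big)+\frac{\va^3}2|u|^2(\nabla U)(\va x)+\va^2b\times J .
\end{equation}

From now until the end of Section 3 we take $N=3$. Let $\g$ be the six-dimensional space of vector fields $Y(x)=\xi_Y+\omega_Y\times x$, and set
\[
\g_b:=\{Y\in\g:\ \omega_Y\times b=0\},\qquad \g_0:=\{Y\in\g_b:\ Y\cdot\nabla U\equiv0\}.
\]
Thus $\nu$ is balanced if and only if $\int Y\cdot\nabla U\,d\nu=0$ for all $Y\in\g_b$. Suppose $u$, $Du$ and $S(u)$ decay exponentially. Since $\T$ is symmetric, \eqref{cons} gives for $Y\in\g$
\begin{equation}\label{noether}
\int Y(\va x)\cdot\re\big(\overline{Du}\,S(u)\big)dx=-\frac{\va^2}2\,\G_u(Y),
\end{equation}
where
\[
\G_u(Y):=\va\int(Y\cdot\nabla U)(\va x)|u|^2dx+2\int J\cdot\big(Y(\va x)\times b\big)dx .
\]
If $Y\in\g_b$, then $Y\times b=\nabla h_Y$ for a quadratic polynomial $h_Y$, so that
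\begin{equation}\label{noether2}
\G_u(Y)=\va\int(Y\cdot\nabla U)(\va x)|u|^2dx-\frac2\va\int h_Y(\va x)\dv J\,dx .
\end{equation}

Fix $C_1>0$. Let $\ell$ be large and $e^{-2\ell}\le\va\le e^{-\ell}$. We call a configuration $(x_j,\theta_j)_{j=1}^K\subset\R^3\times\R$ \emph{admissible} if $K\le C_1/\va$, $|x_j|\le C_1/\va$, and for $j\ne k$,
\[
\hbox{either}\quad 0.99\,\ell\le|x_j-x_k|\le1.01\,\ell\quad\hbox{or}\quad|x_j-x_k|\ge1.1\,\ell .
\]
In the first case we write $j\sim k$ and call $jk$ a \emph{link}. The constants in this section do not depend on $\ell$, $\va$, $K$ or the configuration. Fix a radial $0\le\chi\in C_c^\infty(B_1)$ with $\chi\not\equiv0$, and put
\[
Q_j:=e^{i\theta_j+i\va^2x_j^\Om\cdot x}Q(x-x_j),\qquad
Z_{j\alpha}:=e^{i\theta_j+i\va^2x_j^\Om\cdot x}(\chi Y_\alpha)(x-x_j),\qquad W:=\sum_jQ_j .
\]
Let $\rho(x):=\min_j|x-x_j|$, and let $X_*$ be the space of continuous functions with $\|f\|_*:=\sup e^{0.99\rho}|f|<\infty$. Since the points are separated, we have
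\begin{equation}\label{sum}
\sum_je^{-s|x-x_j|}\le C_s\quad\hbox{for every }\ s>0 .
\end{equation}

\begin{lem}\label{red}
For large $\ell$ and every admissible configuration, there are $\phi\in X_*$ and $\lambda_j\in\R^4$ such that $u=W+\phi$ satisfies
\begin{equation}\label{proj}
S(u)=\sum_{j,\alpha}\lambda_{j\alpha}Z_{j\alpha},\qquad |\phi|+|D\phi|\le Ce^{-0.9\ell}e^{-0.98\rho}.
\end{equation}
For fixed $\ell$ and $K$, the pair $(\phi,\lambda)\in C^1_{loc}\times\R^{4K}$ depends continuously on $\va$ and the configuration.
\end{lem}

\begin{proof}
Since $x^\Om\cdot\nabla Q=0$, we have
\[
S(W)=\sum_j\big[\va^4|(x-x_j)^\Om|^2+\va^2U(\va x)\big]Q_j+\sum_j|Q_j|^2Q_j-|W|^2W .
\]
Here $U(\va x)$ is bounded by a fixed polynomial in $\rho$. By \eqref{sum}, $\sum_j|Q_j|\le Ce^{-0.995\rho}$ and $\sum_{j\ne k}|Q_jQ_k|\le Ce^{-0.9\ell}$. It follows that $\|S(W)\|_*\le Ce^{-0.9\ell}$.

Let $H:=-D^2+1+\va^2U(\va x)$. By the diamagnetic inequality \cite{AHS}, $|H^{-1}f|\le(1-\Delta)^{-1}|f|$. As $\rho$ is $1$-Lipschitz, $H^{-1}$ is uniformly bounded for the norm $\sup e^{s\rho}|f|$, for each fixed $0\le s<1$. Consider the linear problem
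\begin{equation}\label{lin}
H\phi-2|W|^2\phi-W^2\bar\phi=f+\sum\lambda_{j\alpha}Z_{j\alpha},\qquad \re\int\phi\,\overline{Z_{j\alpha}}=0\ \ \hbox{for all }j,\alpha .
\end{equation}
We claim that $\|\phi\|_*+\max_j|\lambda_j|\le C\|f\|_*$. Otherwise there are solutions with $\ell\to\infty$, $\|f\|_*\to0$ and $\|\phi\|_*+\max_j|\lambda_j|=1$. For a fixed large $R$, the function $W$ is small on $\{\rho\ge R\}$, so that
\[
\|\phi\|_*\le C\Big(\|f\|_*+\max_j|\lambda_j|+\sup_{\rho\le R}|\phi|\Big).
\]
Hence $|\lambda_j|+\sup_{B_R(x_j)}|\phi|\ge c>0$ for some $j$. Remove the phase factor of $Q_j$ and translate $x_j$ to the origin. By elliptic estimates, a subsequence converges locally to a nonzero pair $(\phi_0,\lambda_0)$ with
\[
L\phi_0=\sum_\alpha\lambda_{0\alpha}\chi Y_\alpha,\qquad \re\int\phi_0\chi\overline{Y_\alpha}=0,\qquad|\phi_0|\le e^{-0.99|x|}.
\]
The matrix $\big(\re\int\chi Y_\alpha\overline{Y_\beta}\big)$ is positive definite. Testing with $Y_\beta$ gives $\lambda_0=0$, and then \eqref{nond} gives $\phi_0=0$. This contradiction proves the claim.

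After applying $H^{-1}$, problem \eqref{lin} is a compact perturbation of the identity on $X_*\times\R^{4K}$, so it is uniquely solvable. The remaining terms of $S(W+\phi)$ are quadratic and cubic in $\phi$. The contraction principle therefore gives a solution, orthogonal to all $Z_{j\alpha}$, which is unique in a fixed small ball of $X_*$ and satisfies $\|\phi\|_*+\max|\lambda_j|\le Ce^{-0.9\ell}$. Interior estimates on unit balls, in the gauge centered at each ball, give the bound for $D\phi$. Continuity follows from uniqueness and local compactness.
\end{proof}

\subsection{Forces and currents between spikes}
Let $u$ be as in Lemma \ref{red}, and let $\CC_j:=\{x:\ |x-x_j|=\rho(x)\}$ be the Voronoi cell of $x_j$. Define
\[
c_j:=\int_{\CC_j}\Big(\re\big(\overline{Du}\,S(u)\big),\ -\im\big(\bar uS(u)\big)\Big)dx\in\R^3\times\R .
\]
Set $\Psi(d):=4\pi c_*^2e^{-d}/d$, $\psi:=-\Psi'>0$, and
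\[
F(y,\varphi):=\Big(\psi(|y|)\cos\varphi\,\frac y{|y|},\ \ \Psi(|y|)\sin\varphi\Big).
\]
For a set $I$ of indices, let $n(I)$ be the number of $j\in I$ such that $|x_j-x_k|\le10\ell$ for some $k\notin I$.

\begin{lem}\label{flux}
For large $\ell$, every $j$ and every $I$, we have
\begin{gather}
|\lambda_j|\le C|c_j|,\qquad \Big|\int_{\CC_j}|u|^2-a^*\Big|+\int_{\CC_j}(1+|x-x_j|)|J|\le Ce^{-0.4\ell},\label{f1}\\
\sum_{j\in I}c_j=\sum_{j\in I,\ k\notin I,\ k\sim j}F(x_k-x_j,\theta_k-\theta_j)+O\big((1+n(I))e^{-1.05\ell}\big),\label{f2}\\
\int_{\CC_j}J=\frac12\sum_{k\sim j}\Psi(|x_k-x_j|)\sin(\theta_k-\theta_j)\,(x_k-x_j)+O\big(|c_j|+\ell e^{-1.05\ell}\big).\label{f3}
\end{gather}
\end{lem}

\begin{proof}
On $\CC_j$ we have $|x-x_k|\ge0.495\ell$ for $k\ne j$. By \eqref{sum} and \eqref{proj},
\[
|u-Q_j|+|D(u-Q_j)|\le C\min\{e^{-0.49\ell},\,e^{-0.98|x-x_j|}\}\quad\hbox{on }\ \CC_j .
\]
The current of $Q_j$ is $-\va^2(x-x_j)^\Om|Q_j|^2$. Moreover $S(u)=\sum_\alpha\lambda_{j\alpha}Z_{j\alpha}$ on $\CC_j$, so $c_j$ is obtained from $\lambda_j$ by a matrix tending to an invertible diagonal one. These facts give \eqref{f1}.

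We next compute the fluxes through $\partial\CC_j$. As $\CC_j$ is convex, $\partial\CC_j\cap B_R(x_j)$ has area at most $4\pi R^2$. Hence
\begin{equation}\label{far}
\int_{\partial\CC_j\setminus B_R(x_j)}(1+|x-x_j|)\big(|\T|+|J|\big)dS\le Ce^{-1.95R}.
\end{equation}
For $k\sim j$, let $\Sigma_{jk}$ be the disc $\{|x-x_j|=|x-x_k|\le0.54\ell\}$. Its radius is at most $0.22\ell$. By the parallelogram law, every third spike is at distance at least $0.85\ell$ from its center, and so at least $0.63\ell$ from the disc. Thus $\Sigma_{jk}\subset\partial\CC_j$. By admissibility, these discs make up all of $\partial\CC_j\cap\overline{B_{0.54\ell}(x_j)}$. By \eqref{far}, the rest of $\partial\CC_j$ contributes $O(e^{-1.05\ell})$.

Put $\varphi=\theta_k-\theta_j$, $G_j=c_*e^{-|x-x_j|}/|x-x_j|$ and $G=G_j+e^{i\varphi}G_k$. On $\Sigma_{jk}$ we have $\va^2(x_k-x_j)^\Om\cdot x=O(\va\ell)$. After removing the phase factor of $Q_j$, we thus get from \eqref{asy} and \eqref{proj} that
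\[
(u,Du)=(G,\nabla G)+O(e^{-0.6\ell}),\qquad (G,\nabla G)=O(e^{-0.49\ell})\qquad\hbox{on }\ \Sigma_{jk}.
\]
Up to $O(e^{-1.05\ell})$, the fluxes of $\T$ and $J$ through $\Sigma_{jk}$ are therefore the fluxes of
\[
\T^0=\tfrac12\big(|\nabla G|^2+|G|^2\big)I-\re(\nabla\bar G\otimes\nabla G),\qquad J^0=\sin\varphi\,(G_j\nabla G_k-G_k\nabla G_j)
\]
through the whole bisecting plane. Both fields are divergence free away from $x_j$ and $x_k$, so we may replace the plane by a small sphere about $x_j$. On this sphere the terms of $\T^0$ quadratic in $G_j$ integrate to zero, and the mixed terms have normal component $-\cos\varphi\,(\partial_rG_j)\nabla G_k+O(G_j)$. As the radius tends to zero, the two fluxes become
\[
4\pi c_*\big(\cos\varphi\,\nabla G_k(x_j),\ \sin\varphi\,G_k(x_j)\big)=F(x_k-x_j,\varphi).
\]

Now integrate \eqref{cons} over $\bigcup_{j\in I}\CC_j$. The fluxes between two cells of $I$ cancel exactly. If $j\in I$ is not counted by $n(I)$, its faces with cells outside $I$ are covered by \eqref{far} with $R=5\ell$, and they contribute $O(Ke^{-9\ell})$ in total. By \eqref{f1}, the terms containing $\nabla U$ and $b$ contribute $O\big(K(\va^3+\va^2e^{-0.4\ell})\big)=O(e^{-1.4\ell})$. This proves \eqref{f2}.

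Finally, with $\mathbf n$ the outer normal,
\[
\int_{\CC_j}J=\int_{\partial\CC_j}(x-x_j)\,J\cdot\mathbf n\,dS-\int_{\CC_j}(x-x_j)\dv J .
\]
The last term is $O(|\lambda_j|)$. On $\Sigma_{jk}$, the function $J^0\cdot\mathbf n$ is radial about $(x_j+x_k)/2$. This gives \eqref{f3}.
\end{proof}

\section{Existence of Solutions with Prescribed Limit Densities}
In this section we prove Theorem \ref{thm1}. Fix a balanced $\nu$ and an open neighborhood $\NN$ of $\nu$ in $\PP$. By a diagonal argument, it suffices to find, for all large $n$, a solution with $a=a_n$, $\mu=(1+o(1))\mu_n$ and density in $\NN$.

Let $\h$ be a complement of $\g_0$ in $\g$. For $X\in\h$, let $g_X$ be the rigid motion given by the flow of $X$ at time one, and let $R_X$ be its rotational part. For $\nu'\in\PP$ and $m\in\R^3$, define $\Phi_{\nu',m}:\h\to\h^*$ by
\begin{equation}\label{Phi}
\Phi_{\nu',m}(X)[Y]:=\int(Y\cdot\nabla U)(g_Xy)\,d\nu'(y)+(\omega_Y\times b)\cdot R_Xm .
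\end{equation}
This records the force and torque on a rigid body with mass distribution $\nu'$ and magnetic moment $m$. By Lemma \ref{body}, there are $m\in\R^3$, $\delta>0$, a linear isomorphism $\mathcal B:\h\to\h^*$ and a nonempty open set $\NN_1\subset\PP$ such that
\begin{equation}\label{rigid}
(g_X)_\#\nu'\in\NN\quad\hbox{and}\quad\big|X-\mathcal B^{-1}\Phi_{\nu',m}(X)\big|\le\frac\delta2\qquad\hbox{for all }\ \nu'\in\NN_1,\ |X|\le\delta .
\end{equation}
Choose a finitely supported measure $\sum_p\beta_p\delta_{y_p}\in\NN_1$ with all $\beta_p>0$.

\subsection{Construction of the network}
We drop the index $n$ from $a_n$. Let $\va_0:=|\mu_n|^{-1/2}$, and define $\ell$, $\kappa$ and the tension levels $T_q$ by
\[
\kappa=e^{-\ell/500},\qquad \va_0=\kappa\,\psi(\ell),\qquad T_q=\kappa^{2q-2}\psi(\ell),\quad q=1,2,3 .
\]
Then $\ell$ is comparable to $\log|\mu_n|$, so $a\ell\to\infty$. The network consists of segments $e$, called \emph{chains}. Each has a length $L_e$, a direction $\tau_e$, a level $q$, and a signed tension $t_e$ with $|t_e|$ comparable to $T_q$. The segments of levels 1 and 2 do not depend on $n$, and the constants below may depend on them.

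\smallskip
\emph{Level 1: the frame.} Take an orthonormal basis $e',e'',\mathbf e$ with $m\in\R\mathbf e$, and let $\Pi=\mathbf e^\perp$. In $\Pi$, take the regular octagon of circumradius $r$ centered at $0$ which has edge midpoints in the directions $\pm e',\pm e''$. Take also its dilate by the factor $2$, and the eight spokes joining corresponding vertices. With $s_0:=2\sin(\pi/8)<1$, give the inner edges, the spokes and the outer edges the tensions
\[
T_1,\qquad s_0T_1,\qquad -T_1,
\]
respectively. Then $\sum t_e\tau_e=0$ at each vertex, where the $\tau_e$ point away from that vertex. All angles are at least $67.5^\circ$.

\smallskip
\emph{Level 2: the legs.} For each $p$ and each sign $\pm$, choose four \emph{anchors} $P_1,\dots,P_4$ on the inner octagon, within distance $1$ of the four midpoints above. We take all anchors distinct, and no quadruple concyclic. We fix $r$ so large that, seen from any point within distance $2$ of the $y_p$, the anchors lie within $1^\circ$ of the directions $\pm e',\pm e''$. Each quadruple satisfies an affine relation
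\begin{equation}\label{aff}
\sum_{k=1}^4\sigma_k=0,\qquad\sum_{k=1}^4\sigma_kP_k=0,\qquad\sigma_k\ne0 .
\end{equation}
After moving the $y_p$ slightly, we may assume that $y_p\notin\Pi$, and that $y_p$ lies on no segment joining another $y_{p'}$ to an anchor.

Fix a small $\eta>0$. Choose \emph{hubs} $O=O_p^\pm$ within $\eta/100$ of $y_p\pm\eta\mathbf e$, and join each hub to its four anchors by \emph{legs} with the tensions $T_2\sigma_k|P_k-O|$. By \eqref{aff}, these tensions balance at $O$. For a generic choice of the hubs, legs of different hubs are not coplanar, hence disjoint, and
\begin{equation}\label{log}
\sum_k\sigma_k\log\big(|\sigma_k||P_k-O|\big)\ne0 .
\end{equation}
Indeed, the left side of \eqref{log} is real analytic in $O$ away from the anchors, and it is unbounded. With $\tau_k=(P_k-O)/|P_k-O|$, we also have
\begin{equation}\label{det}
\det\sum_k\sigma_k\,\tau_k\otimes\tau_k\ne0 .
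\end{equation}
To see this, let $v$ be in the kernel. The vectors $P_k-O$ span $\R^3$, so $(\sigma_k)$ is their only linear relation up to a factor. Hence $v\cdot(P_k-O)=c|P_k-O|^2$ for all $k$ and some $c$. If $c\ne0$, the anchors lie on a sphere and are thus concyclic. Therefore $c=0$ and $v=0$.

\smallskip
\emph{Level 3: the rungs.} Let $\tau^\pm$ be the directions of those legs of $O_p^\pm$ which point near $e'$. Consider the segments
\begin{equation}\label{rung}
[\,O_p^++s\tau^+,\ O_p^-+s\tau^-\,],\qquad\eta\le s\le2\eta .
\end{equation}
They lie in $B_{4\eta}(y_p)$ and meet the two legs at angles between $85^\circ$ and $95^\circ$. Those with parameters $s,s'$ are at distance at least $c|s-s'|$. On these segments $(x-y_p)\cdot e'\ge0.9\eta$, whereas in the same ball $(x-y_p)\cdot e'\le0.2\eta$ on the other six legs of $O_p^\pm$. For small $\eta$, the balls $B_{4\eta}(y_p)$ are disjoint, and each of them misses $\Pi$ and the legs belonging to the other indices $p'$.

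Let $\bar L_p$ be the mean length of the segments \eqref{rung}, and let $\nu^{(p)}$ be the probability measure on their union proportional to $ds\times$(arclength). For small $\eta$,
\[
\nu_1:=\sum_p\beta_p\nu^{(p)}\in\NN_1 .
\]
Define $d_3$ by $\psi(d_3)=T_3$. The \emph{rungs} are $M_p:=\lfloor a\beta_pd_3/(a^*\bar L_p)\rfloor$ of the segments \eqref{rung}, with equally spaced $s\in[\eta,2\eta]$, and their tension is $T_3$. Note that $M_p\to\infty$ and $M_p\le C\ell$.

In the resulting network, two chains are either at distance at least $c/\ell$, or they meet at one point, called a \emph{junction}, with angles of at least $67.5^\circ$. Each chain contains at most $C\ell$ junctions.

\smallskip
\emph{The spikes.} Define $d_e$ by $\psi(d_e)=|t_e|$, so that $\ell\le d_e\le1.008\ell+C$. Dilate the network by $1/\va_0$. Divide each piece of $e$ between consecutive junctions into an even number of equal links, of length $d_e+O(\va_0\ell^3)$. Let $x_1^0,\dots,x_K^0$ be all the division points, and let $n_e$ be the number of links of $e$. Levels 1 and 2 contain $O(1/(\va_0\ell))$ points. By the choice of $M_p$,
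\begin{equation}\label{count}
\va_0a^*K=a\Big(1+O\Big(\frac1{a\ell}\Big)\Big),\qquad\frac1K\sum_j\delta_{\va_0x_j^0}\to\nu_1 .
\end{equation}

\emph{The phases.} Let $\mathcal A$ be the area enclosed by the outer octagon, and define $\iota=O(a)$ by
\begin{equation}\label{iota}
2\iota\mathcal A\,\mathbf e=am .
\end{equation}
The eight outer edges have the same number $n_e$ of links. Let $\varphi_0=O(\kappa)$ be a point of $(2\pi/n_e)\mathbb Z$ nearest to $-\va_0\iota/\Psi(\ell)$. We define phases $\theta_j^0$ modulo $2\pi$ as follows. They vanish at the junctions. Along a link they increase by $0$ if $t_e>0$ and by $\pi$ if $t_e<0$, except on the outer octagon. There they increase by $\pi+\varphi_0$ in the positive sense about $\mathbf e$.

\subsection{The linearized network}
For $\varphi\in\{0,\pi\}$ with $\cos\varphi=\operatorname{sign}t_e$, we have $F(d_e\tau_e,\varphi)=(t_e\tau_e,0)$. The derivative of $F$ at this point is
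\begin{equation}\label{Ae}
A_e=\frac{t_e}{d_e}\begin{pmatrix}I-\Lambda_e\,\tau_e\otimes\tau_e&0\\0&\Gamma_e\end{pmatrix},\qquad
\Lambda_e=d_e+2+\frac1{d_e+1},\quad\Gamma_e=d_e-1+\frac1{d_e+1}.
\end{equation}
At level $q$ we have $|A_e|\le CT_q$ and $|A_e^{-1}|\le C\ell/T_q$. For two chains of the same level,
\begin{equation}\label{dd}
d_e-d_{\tilde e}=\log|t_{\tilde e}/t_e|+o(1).
\end{equation}

Every spike is either a vertex of the frame, or a hub, or an interior point of exactly one chain. We give it the level $1$, the level $2$, or the level of that chain, respectively. A \emph{block} is a single vertex, a single hub, or a set of consecutive interior spikes of one chain.

We perturb the spikes by $z_j=(v_j,\vartheta_j)\in\R^3\times\R$. Select six Cartesian components of the $v_j$ at vertices of the frame which, restricted to rigid displacements, form a basis of $\g^*$. Select also the component $\vartheta_j$ at one vertex. We call these seven components \emph{pinned}, and we let $\mathcal Z$ be the space of all $z$ whose pinned components vanish. Since the network is connected, $\|z\|:=\max_{j\sim k}|z_k-z_j|$ is a norm on $\mathcal Z$. Define
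\[
(\LL z)_j:={\sum_{k\sim j}}'A_e(z_k-z_j),
\]
where $e$ is the chain containing the link $jk$, and the sum runs only over the links having the same level as $j$.

\begin{lem}\label{net}
Let $\ell$ be large. For every $f=(f_j)$ there is a unique $z=:\LL^{-1}f\in\mathcal Z$ such that $\LL z=f$ in all components except the pinned ones. If $|\sum_{j\in I}f_j|\le T_q$ for every block $I$ of level $q=1,2,3$, then $\|z\|\le C\ell^2$.
\end{lem}

\begin{proof}
The system is square, so it suffices to prove the estimate. Number the spikes of a chain of level $q$ by $0,\dots,n_e$. Summing the equations over blocks shows that the vectors $A_e(z_{k+1}-z_k)$ differ from each other by at most $T_q$. Hence
\begin{equation}\label{chain}
A_e(z_{k+1}-z_k)=\frac{A_e}{n_e}(z_{n_e}-z_0)+O(T_q),\qquad|z_{k+1}-z_k|\le\frac{|z_{n_e}-z_0|}{n_e}+C\ell .
\end{equation}
Moreover $n_ed_e=(L_e/\va_0)(1+O(\va_0\ell^2))$.

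Insert \eqref{chain} into the equations at the sixteen vertices of the frame, and divide by $\va_0T_1$. We get a system for the vertex values, with right hand side $O(1/\va_0)$. By \eqref{Ae} and \eqref{dd}, its matrix is, up to a sign and an error $o(1)$, that of the form $\mathcal Q_\ell$ of Lemma \ref{frame}, restricted to displacements with vanishing pinned components. That lemma gives $|z_j|\le C/\va_0$ at the vertices. By \eqref{chain}, the link differences on the frame are $O(\ell)$, and $|z_j|\le C/\va_0$ on the whole frame.

Treat the equation at a hub in the same way, dividing by $\va_0T_2$. Its right hand side, which includes the values at the anchors, is $O(\ell/\va_0)$. Let $d$ be the value of $d_e$ on one of its legs. By \eqref{aff} and \eqref{dd}, the matrix of this equation is block diagonal, with blocks
\[
d\sum_k\sigma_k\tau_k\otimes\tau_k+O(1)\qquad\hbox{and}\qquad\sum_k\sigma_k\log\big(|\sigma_k||P_k-O|\big)+o(1).
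\]
It has a bounded inverse by \eqref{log} and \eqref{det}. Thus $|z_j|\le C\ell/\va_0$ on the legs, and the link differences there are $O(\ell^2)$. The same bound for the rungs now follows from \eqref{chain}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Consider the compact convex set
\[
\mathcal K:=\Big\{(z,X,\va)\in\mathcal Z\times\h\times\R:\ \|z\|\le\kappa^{3/2},\ \ |X|\le\delta,\ \ |\va/\va_0-1|\le(a\ell)^{-1/2}\Big\}.
\]
To each of its points we associate the configuration
\[
x_j=\va^{-1}g_X\big(\va(x_j^0+v_j)\big),\qquad\theta_j=\theta_j^0+\vartheta_j .
\]
All estimates below are uniform on $\mathcal K$. We proceed in four steps.

\smallskip
\emph{Step 1. The configuration is admissible, and $n(I)\le C\ell$ for every block $I$.}

We have $|v_j|\le C\kappa^{3/2}/\va_0$. Thus spikes on disjoint chains stay at distance at least $c/(\va_0\ell)$. Up to the rotation $R_X$, each link vector differs from $\pm d_e\tau_e$ by $o(1)$. Since $\sin(33.75^\circ)>0.555$, two spikes which are $k$ links apart on one chain, or on two intersecting chains, are at distance at least $0.55k\ell$. Hence the configuration is admissible, and its links are those of the network. A spike counted by $n(I)$ is within $19$ links of a junction or of an end of $I$, so $n(I)\le C\ell$.

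Let $u$ be given by Lemma \ref{red}. We denote by $\hat c_j$ the vector $c_j$ with $R_X^{-1}$ applied to its first three components.

\smallskip
\emph{Step 2. For every block $I$ of level $q$,}
\begin{equation}\label{res}
\Big|\sum_{j\in I}\big(\hat c_j-(\LL z)_j\big)\Big|\le C\ell\kappa^2T_q .
\end{equation}

Let $jk$ be a link of a chain $e$ of level $q$, with direction $\tau_{jk}=\pm\tau_e$. Put $\iota_{jk}=\pm\iota$ on the outer octagon, according to the orientation, and $\iota_{jk}=0$ elsewhere. The second derivatives of $F$ are $O(T_q)$ near the point used in \eqref{Ae}. Taylor's formula and the choice of $\varphi_0$ give
\begin{equation}\label{taylor}
F\big(R_X^{-1}(x_k-x_j),\theta_k-\theta_j\big)=(t_e\tau_{jk},\,\va_0\iota_{jk})+A_e(z_k-z_j)+O(\kappa^2T_q).
\end{equation}
Now apply \eqref{f2}. At most four links of level $q$ leave $I$. On them, the first terms of \eqref{taylor} add up to zero, and the second terms add up to $\sum_{j\in I}(\LL z)_j$. The other links leaving $I$ have level $q+1$. There are at most $C\ell$ of them, and each contributes $O(T_{q+1})=O(\kappa^2T_q)$. Since $e^{-1.05\ell}\le\kappa^2T_3$, this proves \eqref{res}.

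\smallskip
\emph{Step 3. The following map has a fixed point in $\mathcal K$:}
\[
(z,X,\va)\longmapsto\Big(z-\LL^{-1}\hat c,\ \ X-a^{-1}\mathcal B^{-1}\big(\G_u|_\h\big),\ \ a\Big/\!\int|u|^2\Big).
\]

The map is continuous by Lemma \ref{red}. By Brouwer's theorem, it is enough to show that it preserves $\mathcal K$. Lemma \ref{net} and \eqref{res} give
\[
\|z-\LL^{-1}\hat c\|\le C\ell^3\kappa^2\le\kappa^{3/2}.
\]
By \eqref{f1} and \eqref{count}, $a/\int|u|^2=\va_0\big(1+O(1/(a\ell))\big)$, which lies in the required interval.

It remains to treat the second component. Let $\nu_u$ be the probability measure proportional to $|u(y/\va)|^2dy$. By \eqref{f1}, \eqref{count} and the exponential decay of $u$ in each cell,
\begin{equation}\label{dens}
(g_X^{-1})_\#\nu_u\to\nu_1\quad\hbox{in }\ \PP .
\end{equation}
Note that $\kappa^{3/2}T_1=\kappa^{1/2}\va_0$. Applying \eqref{res} to single spikes gives $|c_j|\le C\kappa^{1/2}\va_0$. Then \eqref{f3} and \eqref{taylor} yield
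\[
\int_{\CC_j}J=\frac{\va_0}2\sum_{k\sim j}\iota_{jk}(x_k-x_j)+O(\ell\kappa^{1/2}\va_0).
\]
Let $\gamma$ be the closed polygon through the points $\va x_j$ of the outer octagon. Its vector area is $\mathcal AR_X\mathbf e+o(1)$. For $|Y|\le1$, replace $Y(\va x)$ by $Y(\va x_j)$ on each $\CC_j$. By \eqref{f1}, this costs $O(K\va e^{-0.4\ell})$. The trapezoidal rule is exact for affine fields, so
\[
\int J\cdot\big(Y(\va x)\times b\big)dx=\frac{\va_0\iota}\va\oint_\gamma(Y\times b)\cdot dy+O(\ell\kappa^{1/2}).
\]
Here $\operatorname{curl}(Y\times b)=\omega_Y\times b$, and $\ell\kappa^{1/2}=o(a)$ because $a\ell\to\infty$. Stokes' formula, \eqref{iota} and \eqref{dens} now give
\[
a^{-1}\G_u|_\h=\Phi_{\nu_1,m}(X)+o(1).
\]
By \eqref{rigid}, the second component has norm at most $\delta$. This completes Step 3.

\smallskip
\emph{Step 4. At a fixed point, $u$ solves \eqref{scaled}.}

At a fixed point, $\va\int|u|^2=a$, the functional $\G_u$ vanishes on $\h$, and all components of $\hat c$ vanish except possibly the pinned ones. The fourth components of the $c_j$ add up to $\int\dv J=0$, so the pinned one vanishes too. We may thus regard $c_j$ and $\hat c_j$ as vectors of $\R^3$. Put $|c|:=\max_j|c_j|$. By \eqref{f1}, the functions $S(u)$ and $\dv J$ are $O(|c|)$ and are supported in at most six unit balls.

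The right side of \eqref{noether} is zero for $Y\in\h$. By \eqref{noether2}, it is $O(\va|c||Y|)$ for $Y\in\g_0$. The left side equals $\sum_jY(\va x_j)\cdot c_j+O(\va|c||Y|)$. Since $\g$ is invariant under rigid motions, we may pull back by $g_X$ to obtain
\[
\sum_jY\big(\va(x_j^0+v_j)\big)\cdot\hat c_j=O(\va|c||Y|)\qquad\hbox{for all }\ Y\in\g .
\]
The points occurring in this sum converge to vertices of the frame. By the choice of the pinned components, there is $Y$ with $|Y|\le C|c|$ whose pinned components at these points equal those of $\hat c$. Thus $|c|^2\le C\va|c|^2$. Hence $c=0$, and so $\lambda=0$ and $S(u)=0$.

Consequently $w(y)=u(y/\va)/(\sqrt a\,\va)$ solves \eqref{GP} with $\mu=-\va^{-2}=(1+o(1))\mu_n$. Its density is $\nu_u$, which belongs to $\NN$ by \eqref{rigid} and \eqref{dens}. Theorem \ref{thm1} is proved. \qed

\section{Necessary Conditions for Limit Densities}
In this section $N=2$ or $3$, and $w_n$ is as in Theorem \ref{thm2}. We omit the index $n$, rescale as in \eqref{scaled}, and write $M:=\int|u|^2=a\va^{2-N}$. We first show that $u$ is negligible away from $O(M)$ balls.

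\begin{lem}\label{cover}
For large $n$, there is a union $E$ of at most $CM$ unit cubes such that, with $R:=20\log(1/\va)$,
\[
\int_{\{\operatorname{dist}(x,E)\ge R\}}\big(|Du|^2+|u|^2+|u|^4\big)dx\le CM\va^{10}.
\]
The constant $C$ is absolute.
\end{lem}

\begin{proof}
Let $A:=\int|Du|^2$ and $B:=\int(1+\va^2U(\va x))|u|^2$. All moments of $|w_n|^2$ are bounded, so $B=(1+o(1))M$. Testing the equation with $\bar u$ gives $\int|u|^4=A+B$. Testing the second identity of \eqref{cons} with $x$ then gives
\[
\Big(1-\frac N4\Big)A=\frac N4B+\frac{\va^3}2\int x\cdot(\nabla U)(\va x)|u|^2+\va^2\int x\cdot(b\times J)
=\Big(\frac N4+o(1)\Big)M+O\big(\va\sqrt{MA}\big).
\]
Hence $\int|u|^4\le5M$ for large $n$.

Let $C_S$ be a constant with $\|v\|_{L^4}^2\le C_S\|v\|_{H^1}^2$ on the unit cube. Let $E$ be the union of the unit lattice cubes on which $\int|u|^4>(2C_S)^{-2}$. There are at most $CM$ of them. Set
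\[
f:=\exp\big(\tfrac14\min\{\operatorname{dist}(x,E),R\}\big)-1,\qquad \mathcal I:=\int\big(|D(fu)|^2+|fu|^2\big).
\]
Since $f=0$ on $E$, the H\"older, Sobolev and diamagnetic inequalities on the other cubes give $\int f^2|u|^4\le\mathcal I/2$. Also $|\nabla f|^2\le(f^2+1)/8$. Testing the equation with $f^2\bar u$, we get
\[
\mathcal I\le\int|\nabla f|^2|u|^2+\int f^2|u|^4\le\frac M8+\frac58\,\mathcal I .
\]
Thus $\mathcal I\le M/3$. The lemma follows, because $f=\va^{-5}-1$ where $\operatorname{dist}(x,E)\ge R$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
If $N=3$, then \eqref{noether} and \eqref{noether2} give $\int Y\cdot\nabla U\,|w_n|^2=0$ for $Y\in\g_b$. Part 1 follows by passing to the limit.

For the other parts we may assume that $L_*<\infty$, and pass to a subsequence realizing the lower limit. For each cube of $E$, with center $\zeta$, consider the ball $B_{2\va R}(\va\zeta)$. Let $\Theta_n$ be the measure which gives each point $\va\zeta$ a mass equal to the diameter $4\va R$. Its total mass is at most
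\[
CM\va R=C'a_n|\mu_n|^{\frac{N-3}2}\log|\mu_n| .
\]
Along a further subsequence, $\Theta_n$ converges vaguely to a measure $\Theta$ with $\Theta(\R^N)\le C'L_*$.

Let $P\in\supp\nu$ with $\nabla U(P)\ne0$. Take a unit vector $e$ and any $r>0$ such that $e\cdot\nabla U>0$ on $\overline{B_{2r}(P)}$. We claim that for large $n$, every sphere $\partial B_s(P)$ with $r/2\le s\le r$ meets one of the balls.

Suppose that this fails for some $s=s_n$ along a subsequence. Take a cutoff $0\le\chi\le1$ with $|\nabla\chi|\le2$, equal to $1$ for $|\va x-P|\le s$ and to $0$ for $|\va x-P|\ge s+\va$. On the support of $\nabla\chi$ we have $\operatorname{dist}(x,E)\ge R$ and $|x|\le C/\va$. Since $\dv J=0$, we have $\int\chi J=-\int x\,(J\cdot\nabla\chi)$. Therefore \eqref{cons} and Lemma \ref{cover} give
\[
\frac{\va^3}2\int\chi|u|^2(\nabla U)(\va x)\,dx=-\int\T\nabla\chi+\va^2\,b\times\int x\,(J\cdot\nabla\chi)=O(M\va^{10}).
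\]
However, the $e$-component of the left side is at least $c\va^3M$, because $\nu(B_{r/2}(P))>0$. This contradiction proves the claim.

By the claim, the diameters of the balls meeting $\overline{B_r(P)}$ add up to at least $r/2$. Hence
\[
\Theta\big(\overline{B_{2r}(P)}\big)\ge r/2\qquad\hbox{for all small }\ r>0 .
\]
If $L_*=0$, no such $P$ exists, which is part 3. In general, Vitali's covering lemma bounds the $\mathcal H^1$-measure of the set of these points $P$ by $C\Theta(\R^N)$. This is part 2. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
Parts 1 and 2 follow directly from the two theorems. For part 3, it suffices to show that the balanced measures are weakly dense. Consider the convex set of all pairs
\[
\Big(\int\nabla U\,d\nu,\ \int x\times\nabla U\,d\nu\Big),
\]
where $\nu$ is a finitely supported probability measure. Dirac masses on the coordinate axes show that it contains the lines $\R(e_k,0)$. The third component of $x\times\nabla U$ is $2(\kappa_2-\kappa_1)x_1x_2$. Either it vanishes identically, or the measures $\frac12(\delta_y+\delta_{-y})$ with $y_3=0$ yield the line $\R(0,e_3)$. The same holds for the other two components, so the set is a linear space.

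Thus, given a finitely supported $\nu$ and $t\in(0,1)$, there is a finitely supported probability measure $\nu'$ such that $(1-t)\nu+t\nu'$ is balanced. Letting $t\to0$ completes the proof. \qed

\appendix
\section{Appendix}
We prove the two non-degeneracy statements used in Section 3.

\begin{lem}\label{body}
Let $\nu\in\PP$ be balanced, and let $\NN$ be an open neighborhood of $\nu$. Then there are $m\in\R^3$, $\delta>0$, an isomorphism $\mathcal B:\h\to\h^*$ and a nonempty open set $\NN_1\subset\PP$ for which \eqref{rigid} holds.
\end{lem}

\begin{proof}
The functional $Y\mapsto\int Y\cdot\nabla U\,d\nu$ vanishes on the kernel of $Y\mapsto\omega_Y\times b$. Hence $\Phi_{\nu,m'}(0)=0$ for some $m'\in\R^3$.

The spaces $\{Y\in\g_b:\ Y\cdot\nabla U=0\hbox{ on }\{U<E\}\}$ decrease to $\g_0$ as $E\to\infty$. Fix $E>\min U$ for which this space equals $\g_0$, and let $\nu_0=c(E-U)_+^2dx$ be normalized. The fields of $\g$ are divergence free. Integration by parts therefore gives $\Phi_{\nu_0,b}(0)=0$ and
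\[
\big(\Phi_{\nu_0,b}'(0)X\big)[Y]=2c\int(E-U)_+(X\cdot\nabla U)(Y\cdot\nabla U)\,dx+(\omega_X\times b)\cdot(\omega_Y\times b).
\]
This form is positive definite on $\h$.

Put $(\nu^t,m^t)=(1-t)(\nu,m')+t(\nu_0,b)$. Then $\Phi_{\nu^t,m^t}(0)=0$, and $\det\Phi'_{\nu^t,m^t}(0)$ is a polynomial in $t$ which is nonzero at $t=1$. Choose a small $t>0$ such that it is nonzero and $\nu^t\in\NN$. Set $m=m^t$ and $\mathcal B=\Phi'_{\nu^t,m^t}(0)$. For small $\delta$, \eqref{rigid} holds for $\nu'=\nu^t$, with $\delta/4$ in place of $\delta/2$. Both $(g_X)_\#\nu'$ and $\Phi_{\nu',m}(X)$ are jointly continuous in $(X,\nu')$. Since $\{|X|\le\delta\}$ is compact, \eqref{rigid} holds in a neighborhood $\NN_1$ of $\nu^t$.
\end{proof}

For the frame, the numbers $\sigma_e:=t_e/(T_1L_e)$ are $1/(s_0r)$ on the inner edges, $s_0/r$ on the spokes, and $-1/(2s_0r)$ on the outer edges. For a scalar or vector function on the sixteen vertices, let $\delta_e$ denote its difference along $e$, and put
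\[
E(f):=\sum_e\sigma_e|\delta_ef|^2,\qquad B(v):=\sum_e\sigma_e|\tau_e\cdot\delta_ev|^2 .
\]
Let $E_s$ and $B_s$ be the same sums over the spokes only, and let $\gamma_0:=\log(1/s_0)>0$.

\begin{lem}\label{frame}
The quadratic form
\[
\mathcal Q_\ell(v,\vartheta):=E(v)-\gamma_0B_s(v)-(\ell+2)B(v)+\gamma_0E_s(\vartheta)+(\ell-1)E(\vartheta)
\]
has the rigid displacements $v\in\g$ and the constants $\vartheta$ in its kernel. On the quotient by these, it is invertible for large $\ell$, and its inverse is bounded uniformly in $\ell$.
\end{lem}

\begin{proof}
We use the following consequence of the Schur complement formula. If a form $A_0$ is non-degenerate on the kernel of a form $A_1$, then $A_0+tA_1$ has a bounded inverse as $|t|\to\infty$. All our forms are invariant under the rotation by $\pi/4$. We therefore complexify and treat separately the modes $\zeta^k$, where $k$ numbers the vertices of each octagon and $\zeta^8=1$.

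Let $f$ be scalar, with values $\alpha\zeta^k$ on the inner and $\alpha'\zeta^k$ on the outer octagon. With $\lambda=|\zeta-1|^2/s_0^2$,
\[
E(f)=\frac{8s_0}r\Big(\lambda|\alpha|^2+|\alpha-\alpha'|^2-\frac\lambda2|\alpha'|^2\Big).
\]
The form in parentheses is nonzero and has determinant $\lambda(1-\lambda)/2$, which vanishes only for $\zeta=1$ and $\zeta=e^{\pm i\pi/4}$. Thus $\ker E$ has dimension three. Since the tensions balance at each vertex, it consists of the affine functions on $\Pi$. On these, $E_s$ is positive definite modulo constants, which settles the variable $\vartheta$. For the component of $v$ normal to $\Pi$, the form $\mathcal Q_\ell$ reduces to $E$, and the affine normal displacements are rigid. This settles that component as well.

It remains to show, for $v$ parallel to $\Pi$, that $E-\gamma_0B_s$ is non-degenerate on $\ker B$ modulo rigid displacements. Let the radial and angular components of $v$ be $(\alpha,\beta)\zeta^k$ on the inner and $(\alpha',\beta')\zeta^k$ on the outer octagon. Up to the factor $\zeta^k$, the three elongations $\tau_e\cdot\delta_ev$ are
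\[
(\zeta+1)\alpha\sin\tfrac\pi8+(\zeta-1)\beta\cos\tfrac\pi8,\qquad\alpha'-\alpha,\qquad(\zeta+1)\alpha'\sin\tfrac\pi8+(\zeta-1)\beta'\cos\tfrac\pi8 .
\]

If $\zeta\ne1$, these linear forms are independent, so all of them vanish on $\ker B$. There $(\alpha',\beta')=(\alpha,\beta)$, and so the two octagons have the same displacements $v_k$. Hence
\[
E(v)-\gamma_0B_s(v)=\frac1{2s_0r}\sum_k|v_{k+1}-v_k|^2,
\]
which is positive unless $v$ is a translation.

If $\zeta=1$, then $B(v)=\frac{4s_0}r|2\alpha-\alpha'|^2$. On its kernel $\{\alpha'=2\alpha\}$,
\[
E(v)-\gamma_0B_s(v)=\frac{4s_0}r\Big(|2\beta-\beta'|^2-2\gamma_0|\alpha|^2\Big).
\]
The kernel of this form is $\{\alpha=0,\ \beta'=2\beta\}$, which consists of the rotations. The lemma is proved.
\end{proof}

\end{document}
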